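\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[paper=a4paper]{geometry}

\title{Smooth horseshoes in complex dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\jac}{Jac}
\newcommand{\diamant}{\medskip\begin{center}$\diamond$\end{center}\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{A.\arabic{thmA}}
\newtheorem{corA}[thmA]{Corollary}
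\newtheorem{thmB}{Theorem}
\renewcommand{\thethmB}{B.\arabic{thmB}}
\theoremstyle{definition}
\newtheorem{normalization}[prop]{Normalization}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the regularity of the stable directions at every periodic point of every horseshoe of a polynomial automorphism of $\C^2$. The exponent is exactly $1+\ln\abs{s}^{-1}/\ln\abs{u}$, where $u$ and $s$ are the multipliers. Consequently the forward Julia set is not subordinate to a holomorphic, or even smooth, foliation near any point of $J^*$. This answers a question from the list of open problems on H\'enon maps. The same method shows that an automorphism of a projective K3 surface is a Kummer example as soon as one of its horseshoes has a $C^2$ stable bundle, and that the stable bundle of the Fibonacci trace map is not $C^2$ for any coupling. The starting point is the dynamical slope, used by Takens and Dujardin to unfold degenerate homoclinic tangencies.
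\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stable lamination of a hyperbolic set has smooth leaves, but its transverse regularity is limited. The rates of expansion and contraction guarantee a certain H\"older exponent, and for generic Anosov systems no more can be expected \cite{Ha, HW}. For Anosov systems in low dimension, extra regularity is known to force an algebraic structure, by theorems of Avez \cite{Av} and Hurder--Katok \cite{HK}; see Ghys \cite{Gh} for the holomorphic case. Nothing of this kind holds for horseshoes of smooth maps, since a horseshoe can be made affine by a local modification. For algebraic maps such modifications are not available, and genericity arguments give no information about an individual map. One may then ask whether an algebraic horseshoe can be smoother than its multipliers predict.

For a polynomial automorphism $f$ of $\C^2$ of positive entropy, a basic form of this problem is Question~31 in the list \cite{list}: can the Julia set $J^+$ be locally subordinate to a holomorphic foliation? Brunella \cite{Br} ruled out algebraic foliations. Cantat and Dujardin \cite{CD} ruled out holomorphic and real-analytic foliations defined on all of $\C^2$. They also ruled out real-analytic foliations in a neighborhood of $J^*$, the closure of the set of saddle points, when the Julia set is disconnected. To our knowledge these are the best previous results. They leave open the case of a connected Julia set, the case of finite smoothness, and the case where regularity is only assumed on a small horseshoe inside $J^*$.

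\diamant

Let $\HH$ be a horseshoe of a holomorphic surface diffeomorphism, with splitting $E^s\oplus E^u$. Let $p\in\HH$ be a periodic point with multipliers $\abs{u}>1>\abs{s}$. We say that $E^s$ is \emph{regular of order $t$ at $p$} if there is a $C^\infty$ field $F$ of complex lines along $W^u_\loc(p)$ such that
$$\angle(E^s(z),F(z))=o\big(\mathrm{dist}(z,p)^t\big)\quad\text{as } z\to p \text{ in } \HH\cap W^u_\loc(p).$$
By Taylor's formula, this holds if $E^s$ is the restriction of a $C^k$ line field, for some integer $k\geq t$. Put
$$r(p)=1+\frac{\ln\abs{s}^{-1}}{\ln\abs{u}}.$$
The ratio appearing here is Palis' modulus of stability \cite{Pa}. Our first main result is the following.

\begin{thmA}\label{thm:henon}
Let $f$ be a polynomial automorphism of $\C^2$, let $\HH$ be any horseshoe of $f$, and let $p\in\HH$ be any periodic point. Then $E^s$ is regular at $p$ of every order $t<r(p)$, and is not regular of order $r(p)$.
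\end{thmA}

The first assertion is elementary; the content of the theorem is the second one. There is no assumption on the Jacobian, on resonances, or on the dynamics outside $\HH$. In particular we obtain a negative answer to the question above.

\begin{corA}\label{cor:foliation}
Let $f$ be a polynomial automorphism of $\C^2$ of positive entropy and let $N$ be an open set meeting $J^*$. There is no $C^\infty$ foliation of $N$ by complex curves, even with isolated singularities, for which $J^+\cap N$ is a union of leaves.
\end{corA}

Since $r(p)\leq 2$ exactly when $\abs{\jac f}\geq 1$, we also get the following statement. It applies in particular to the horseshoes of real H\'enon maps.

\begin{corA}\label{cor:C2}
No horseshoe of a polynomial automorphism of $\C^2$ has a $C^2$ hyperbolic splitting. More precisely, $E^s$ is not $C^2$ if $\abs{\jac f}\geq1$, and $E^u$ is not $C^2$ if $\abs{\jac f}\leq1$.
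\end{corA}

The idea of the proof comes from the study of degenerate tangencies by Takens \cite{Ta} and Dujardin \cite{Du}. When a stable leaf is pulled back towards $W^s_\loc(p)$, its distance to $W^s_\loc(p)$ decays like $u^{-n}$, while its slope decays like $(s/u)^n$ in suitable coordinates. The coefficient of $(s/u)^n$ is the \emph{dynamical slope}, and it measures how far the lamination is from a product. In \cite[\S 4]{Du}, a homoclinic tangency is used to produce leaves of non-zero dynamical slope. The different exponential rates are then played against an analytic relation to lower the order of tangency.

Here we use this mechanism in the opposite direction. Regularity of order $r(p)$ forces the dynamical slope to vanish, up to a resonant monomial. We then rescale the slopes along a sequence of graphs converging to $W^u_\loc(p)$, and find that \emph{all} jets of the stable leaves depend holomorphically on the leaf. The resulting formal foliation converges, because the horseshoe has positive capacity. For the same reason, its parameterization extends to a map $\Psi$ defined on the whole of $\C^2$, which linearizes $f$. Finally, the invariant currents force $\Psi$ to be periodic under a non-trivial discrete group of translations. For a polynomial automorphism this is impossible.

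\diamant

On other surfaces such a periodic map may exist, and the argument yields a rigidity theorem. An automorphism $f$ of a K3 surface $X$ is a \emph{Kummer example} if there are a complex torus $A$, a finite group $F$ of automorphisms of $A$, and a bimeromorphic map $A/F\dashrightarrow X$ under which $f$ is induced by an affine automorphism of $A$.

\begin{thmB}\label{thm:K3}
Let $f$ be an automorphism of a projective K3 surface. Suppose that the stable bundle of some horseshoe is regular of order $2$ at one of its periodic points. Then $f$ is a Kummer example.
\end{thmB}

Kummer examples were previously characterized by the existence of a global invariant foliation (Cantat--Favre \cite{CF}), and by the absolute continuity of the measure of maximal entropy (Cantat--Dupont \cite{CDu}, Filip--Tosatti \cite{FT}). In Theorem~\ref{thm:K3} the assumption concerns a single Cantor set, whose entropy and dimension may be arbitrarily small.

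Our last result is about the trace map $f(x,y,z)=(2xy-z,x,y)$, which governs the spectrum of the Fibonacci Hamiltonian with coupling $V>0$. It acts on the surface
$$X_V=\set{x^2+y^2+z^2-2xyz=1+V^2/4},$$
and its bounded orbits there form a horseshoe $\HH_V$.

\begin{thmB}\label{thm:trace}
For every $V>0$, neither the stable nor the unstable bundle of $\HH_V$ is regular of order $2$ at any periodic point. In particular neither is $C^2$.
\end{thmB}

The failure of $C^2$ regularity is the non-linearity condition in the work of Leclerc \cite{Le} on Fourier decay. There it is checked for small $V$, by computing an obstruction at a periodic point.

\subsection*{Outline}
Section~\ref{sec:prel} collects classical facts from potential theory. In Section~\ref{sec:slope}, which applies to any holomorphic horseshoe, we show that regularity of order $r(p)$ produces a local holomorphic foliation. In Section~\ref{sec:global} we construct $\Psi$ and its group of periods. The main theorems are proved in Section~\ref{sec:proofs}. The Appendix states the known results that we use about the three classes of maps.

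\subsection*{Notation and conventions}
We write $\D$ for the unit disk, $\B=\D\times\D$, and $D(a,r)$ for a general disk. The coordinate projections of $\C^2$ are $\pi_1$ and $\pi_2$. We normalize $dd^c$ by $dd^c\ln\abs{z}=\delta_0$, and allow the constant $-\infty$ as a subharmonic function. A \emph{horseshoe} is an infinite, totally disconnected, transitive, locally maximal hyperbolic set of saddle type. The \emph{slope} of the vector $(m,1)$ is $m$.

\section{Preliminary lemmas from potential theory}\label{sec:prel}

\subsection{The two constants theorem}

\begin{lem}[see \cite{Ra}]\label{lem:two}
Let $E\subset\D$ be a non-polar compact set, and let $A\geq0$.
\begin{enumerate}
\item For every $\rho<1$ there exists $\omega>0$, depending only on $E$ and $\rho$, with the following property. If $v$ is subharmonic on $\D$, $v\leq A$, and $v\leq0$ on $E$, then $v\leq(1-\omega)A$ on $\overline D(0,\rho)$.
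\item For every $\eta>0$ there exists $R_0>1$, depending only on $E$ and $\eta$, with the following property. If $v$ is subharmonic on $D(0,R_0)$, $v\leq0$, and $v\leq-A$ on $E$, then $v\leq-(1-\eta)A$ on $\overline\D$.
\end{enumerate}
\end{lem}

For (1), compare $v$ with the harmonic measure of $E$. For (2), compare it with a multiple of the Green function of $E$ with pole at infinity. Recall that a set of positive Hausdorff dimension is non-polar.

\subsection{Hartogs radii}

\begin{lem}[Hartogs, Levi; see \cite{Si, LG}]\label{lem:hartogs}
In both of the following situations, the function $-\ln R$ is subharmonic.
\begin{enumerate}
\item Let $h$ be holomorphic (resp. meromorphic) on $\B$. For $a\in\D$, let $R(a)$ be the supremum of the radii $R$ such that $h$ extends holomorphically (resp. meromorphically) to $D(a,\varepsilon)\times D(0,R)$ for some $\varepsilon>0$.
\item Let $M(a,\abs{y})$ be plurisubharmonic in $(a,y)\in D\times\C$, where $D$ is a disk or $\C$. Assume that $M(a,0)<c$ on $D$, and let $R(a)=\sup\set{R:\ M(a,R)<c}$.
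\end{enumerate}
In particular, if $R=\infty$ on a non-polar set, then $R\equiv\infty$.
\end{lem}

Both statements express the pseudoconvexity of a complete Hartogs domain. We will also use the following remark.

\begin{lem}\label{lem:vertical}
Let $S$ be a positive closed $(1,1)$-current on $\C^2$, with coordinates $(a,y)$. If the coefficient of $dy\wedge d\bar y$ in $S$ vanishes, then $S=\pi_1^*\nu$ for a positive measure $\nu$ on $\C$.
\end{lem}

\begin{proof}
By positivity the mixed coefficients vanish. By closedness the remaining one does not depend on $y$.
\end{proof}

\section{From the dynamical slope to a holomorphic foliation}\label{sec:slope}

In this section $f$ is any holomorphic surface diffeomorphism, $\HH$ is a horseshoe, and $p\in\HH$ is periodic.

\subsection{Conventions}
Replacing $f$ by an iterate, and $\HH$ by the piece of its spectral decomposition containing $p$, we assume that $p$ is fixed and that $\HH$ is mixing. This affects neither $r=r(p)$ nor the regularity of $E^s$ at $p$. By \cite[Lem.~1.12]{DF} there are holomorphic coordinates centered at $p$ in which
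\begin{equation}\label{eq:form}
f(x,y)=(f_1,f_2)=\big(ux(1+xy\,g_1(x,y)),\ sy(1+xy\,g_2(x,y))\big).
\end{equation}
Rescaling them and using the local product structure of $\HH$, we obtain the following.

\begin{normalization}\label{norm}
The chart contains a large multiple of $\B$, on which $g_1$, $g_2$ and their first derivatives are as small as needed. Let $\CC=\set{a\in\overline\D:\ (a,0)\in\HH}$.
\begin{itemize}
\item For $a\in\CC$, the local stable manifold $V_a$ of $(a,0)$ is a graph
$$x=\gamma(a,y)=a+\sum_{j\geq1}\gamma_j(a)y^j,\qquad y\in\D,$$
with $\abs{\gamma-a}\leq1$ and $\abs{\partial_y\gamma}\leq1$. Thus $\abs{\gamma_j}\leq1$ on $\CC$. If $\abs{ua}\leq1$, then $ua\in\CC$ and $f(V_a)\subset V_{ua}$.
\item If $(0,y_1)\in\HH$ and $\abs{y_1}\leq1/2$, its local unstable manifold is a graph over $D(0,3)$. It meets each $V_a$ in a single point, which belongs to $\HH$.
\end{itemize}
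\end{normalization}

The set $\CC$ is non-polar in every neighborhood of $0$. Indeed, points of $\CC$ whose itineraries separate before time $n$ are at distance at least $cK^{-n}$, for some constants $c$ and $K$, and $\HH$ has positive entropy. Hence $\CC$ has positive dimension, and it is invariant under $a\mapsto a/u$.

The points $a_1\in\CC$ with $0<\abs{a_1}<1$ and $(a_1,0)\in W^s(p)$ are dense in $\CC\cap\D$. We call them \emph{homoclinic}. For such a point and large $N$ we have $f^N(a_1,0)=(0,y_1)$ with $0<\abs{y_1}<1/2$. We denote by $U\subset W^u(p)$ the local unstable manifold of $(0,y_1)$. It is disjoint from $\set{y=0}$.

\begin{lem}\label{lem:first-order}
Fix $a\in\CC$, and let $z_n$ be the intersection point of $V_{u^{-n}a}$ and $U$. Then $u^n\pi_1(z_n)\to a$, and the slope of $V_{u^{-n}a}$ at $z_n$ is $o(\abs{u}^{-n})$.
\end{lem}

\begin{proof}
Write $f^j(z_n)=(x_j,y_j)$ for $0\leq j\leq n$, and let $m_j$ be the stable slope at this point. There is $\theta<1$ such that $\abs{x_j}\leq2\theta^{n-j}$ and $\abs{y_j}\leq\theta^j$. So $\sum_j\abs{x_jy_j}\to0$ as $n\to\infty$. By \eqref{eq:form} we get $x_n=u^{n-j}x_j(1+o(1))$, uniformly in $j$. Since $(x_n,y_n)\in V_a$ and $y_n\to0$, the first assertion follows.

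Next, $\partial_yf_1=O(x^2)$. Hence $\abs{m_j}\leq\theta'\abs{m_{j+1}}+O(\abs{x_j}^2)$, where $\theta'$ is as close to $\abs{s/u}$ as we wish. In particular $\theta'\abs{u}<1$. Therefore
$$\abs{u}^n\abs{m_0}\leq(\theta'\abs{u})^n+O\Big(\sum_{j\leq n}(\theta'\abs{u})^j\abs{u}^{j-n}\Big)\longrightarrow0.\qedhere$$
\end{proof}

\subsection{Dynamical slope}
Let $m=\gamma_1$ be the slope of $E^s$ along $\CC$. Put $\kappa=u/s$, so that $\abs{\kappa}=\abs{u}^r$. By \eqref{eq:form},
$$m(ux)=\kappa\,m(x)+B(x),\qquad\text{where } B(x)=\kappa x^2g_1(x,0)=\sum_jb_jx^j.$$
The series $h(x)=\sum_{u^j\neq\kappa}b_jx^j/(u^j-\kappa)$ converges near $\overline\D$. We call $\hat m=m-h$ the \emph{dynamical slope}. In the absence of resonance, its vanishing is the zero slope condition of \cite[\S 4.2]{Du}, with the stable and unstable directions exchanged.

We have $\hat m(ux)=\kappa\hat m(x)+\beta x^q$, where $\beta=b_q$ if $\kappa=u^q$ for some integer $q$, and $\beta=0$ if there is no such integer. Iterating, we get for $a\in\CC$ and $n\geq0$
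\begin{equation}\label{eq:slope}
\hat m(a)=\kappa^n\hat m(u^{-n}a)+n\beta a^q/\kappa.
\end{equation}

\begin{prop}\label{prop:slope}
The bundle $E^s$ is regular at $p$ of every order $t<r$. If it is regular of order $r$, then $m$ is the restriction to $\CC$ of a holomorphic function.
\end{prop}

\begin{proof}
Since $\hat m$ is bounded on $\CC$, \eqref{eq:slope} gives $m(x)=h(x)+O(\abs{x}^r\ln\abs{x}^{-1})$ as $x\to0$. This is the first assertion.

Assume now that $E^s$ is regular of order $r$. Then on $\CC$ we have
$$\hat m(x)=\sum_{i+j\leq r}c_{ij}x^i\bar x^j+o(\abs{x}^r).$$
Substituting in \eqref{eq:slope}, we find that for each $a\in\CC$
$$\sum_{i+j\leq r}c_{ij}a^i\bar a^j\,(\kappa u^{-i}\bar u^{-j})^n+n\beta a^q/\kappa-\hat m(a)\underset{n\to\infty}{\longrightarrow}0.$$
The left hand side is an exponential polynomial in $n$, all of whose bases have modulus at least $1$. Hence it vanishes identically. Looking at its constant term, we obtain
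$$\hat m=P\ \text{ on }\CC,\qquad\text{where } P(x)=\sum_{u^i\bar u^j=\kappa}c_{ij}x^i\bar x^j.$$
The polynomial $P$ is zero or homogeneous of degree $r$. If $\CC$ is contained in a real line through $0$, then $\bar x$ is a constant multiple of $x$ on $\CC$, and we are done. So assume that $\CC$ spans $\C$ over $\R$, and let us prove that $\partial P/\partial\bar x=0$.

Let $a_1$ be homoclinic and let $a\in\CC$. With $z_n$ as in Lemma~\ref{lem:first-order}, for large $n$ we can write $z_n=f^N(a_n',0)$ with $a_n'\in\CC$. By that lemma,
\begin{equation}\label{eq:approach}
a'_n-a_1=c\,u^{-n}(a+o(1)),
\end{equation}
where $c\neq0$ does not depend on $a$. For $x\in\CC$ near $a_1$, the stable slope at $f^N(x,0)$ equals
$$\phi(x):=\Phi\big(x,h(x)+P(x)\big).$$
Here $\Phi$ describes the projective action of $df^N$, so it is holomorphic and its derivative in the second variable does not vanish. We have $\phi(a_1)=0$, and $\phi(a'_n)=o(\abs{u}^{-n})$ by Lemma~\ref{lem:first-order}. Take a subsequence along which $(u/\abs{u})^n\to1$. Then \eqref{eq:approach} shows that the real differential of $\phi$ at $a_1$ vanishes on $ca$. As $a\in\CC$ is arbitrary, this differential is zero. In particular $\partial P/\partial\bar x$ vanishes at $a_1$, and by density it vanishes on $\CC\cap\D$.

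If this homogeneous polynomial were non-zero, $\CC$ would lie in finitely many real lines through $0$. Near a homoclinic point $a_1$ it would then lie in $\R a_1$. By \eqref{eq:approach} we would get $c\,\CC\subset\R a_1$, contrary to our assumption.
\end{proof}

\subsection{Higher jets}
The inclusion $f(V_a)\subset V_{ua}$ reads
\begin{equation}\label{eq:graph}
f_1(\gamma(a,y),y)=\gamma\big(ua,f_2(\gamma(a,y),y)\big).
\end{equation}
Since $f_2(\gamma(a,y),y)=sy+O(y^2)$, this expresses $\gamma_k(ua)$ as a polynomial in $\gamma_1(a),\dots,\gamma_k(a)$, with coefficients holomorphic in $a$. Suppose that $\gamma_1,\dots,\gamma_k$ agree on $\CC$, near $0$, with holomorphic germs. These germs satisfy the same relations, because $\CC$ accumulates at $0$. So they extend to a neighborhood of $\overline\D$, and the extensions agree with the $\gamma_j$ on all of $\CC$. In this case we simply say that $\gamma_1,\dots,\gamma_k$ are holomorphic.

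\begin{prop}\label{prop:jets}
If $\gamma_1$ is holomorphic, then $\gamma_k$ is holomorphic for every $k$.
\end{prop}

\begin{proof}
The holomorphic function $\gamma_1$ defines an invariant line field along $W^u_\loc(p)$. By iteration it extends to a holomorphic invariant line field $E$ along $W^u(p)$. This field is everywhere transverse to $W^u(p)$, and it coincides with $E^s$ on $\HH\cap W^u(p)$.

Assume that $\gamma_1,\dots,\gamma_k$ are holomorphic, with $k\geq1$. Near $\overline\D\times\set{0}$, use the coordinates $(\xi,y)$ defined by $x=\xi+\sum_{j\leq k}\gamma_j(\xi)y^j$. In these coordinates $V_a$ has equation
$$\xi=a+\gamma_{k+1}(a)y^{k+1}+O(y^{k+2}),$$
and the components of $f$, still denoted by $f_1$ and $f_2$, satisfy
$$f_1=u\xi+O(y^{k+1}),\qquad f_2=sy+O(y^2).$$
Indeed, the first estimate holds for $\xi\in\CC$ by invariance of the $V_a$, hence for all $\xi$ by analytic continuation.

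\smallskip
\noindent\emph{Step 1. Rescaled slopes.}
Fix a homoclinic point, and let $U_n$ be the $n$-th graph transform of the corresponding graph $U$. For large $n$, $U_n$ is a graph $y=\eta_n(\xi)$ over a fixed neighborhood of $\overline\D$. The function $\eta_n$ has no zeros and tends uniformly to $0$. Let $\tau_n=\partial_\xi+\eta_n'\partial_y$ be the tangent field of $U_n$. By transversality, $E$ is spanned along $U_n$ by $\partial_y+\nu_n\tau_n$, for some holomorphic function $\nu_n$. Put
$$\mu_n=\nu_n/\eta_n^k.$$

Let $\xi^+=f_1(\xi,\eta_n(\xi))$. We have $df(\tau_n)=(u+o(1))\tau_{n+1}$ and
$$df(\partial_y)=(\partial_yf_1)\,\tau_{n+1}+(\partial_yf_2-\eta_{n+1}'\partial_yf_1)\,\partial_y=O(\eta_n^k)\,\tau_{n+1}+(s+o(1))\,\partial_y.$$
Also $\eta_{n+1}(\xi^+)=(s+o(1))\eta_n(\xi)$. So the invariance of $E$ gives $\abs{\mu_{n+1}(\xi^+)}\leq K(\abs{\mu_n(\xi)}+1)$, with $K$ independent of $n$. Fix a disk $D'=D(0,\rho)$ with $\abs{u}^{-1}<\rho<1$. For large $n$ we obtain the following inequality between uniform norms:
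\begin{equation}\label{eq:mu}
\norm{\mu_{n+1}}_\D\leq K(\norm{\mu_n}_{D'}+1).
\end{equation}

For $a\in\CC\cap D'$, let $\xi_n(a)$ be the abscissa of $V_a\cap U_n$. At this point $E$ is tangent to $V_a$, so its slope $\nu_n/(1+\nu_n\eta_n')$ equals $(k+1)\gamma_{k+1}(a)\eta_n^k+O(\eta_n^{k+1})$. Therefore
\begin{equation}\label{eq:limit}
\xi_n(a)\to a\quad\text{and}\quad\mu_n(\xi_n(a))\to(k+1)\gamma_{k+1}(a).
\end{equation}

\smallskip
\noindent\emph{Step 2. Compactness.}
We claim that $M_n=\norm{\mu_n}_\D$ is bounded. If not, there is a subsequence of indices $n$ along which $M_{n+1}\geq M_n$ and $M_{n+1}\to\infty$. After a further extraction, $\mu_n/M_{n+1}$ converges locally uniformly in $\D$. By \eqref{eq:mu} the limit is not identically zero. By \eqref{eq:limit} it vanishes on $\CC\cap D'$, which accumulates at $0$. This contradiction proves the claim.

By \eqref{eq:limit} again, any cluster value of $(\mu_n)$ is a holomorphic function which equals $(k+1)\gamma_{k+1}$ on $\CC\cap D'$. This completes the induction.
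\end{proof}

\subsection{Convergence}
The next proof uses capacity to get the convergence of a formal series, in the spirit of P\'erez-Marco \cite{PM}.

\begin{prop}\label{prop:foliation}
If $E^s$ is regular of order $r$ at $p$, there are holomorphic coordinates $(a,y)$ near $p$ in which $W^u_\loc(p)=\set{y=0}$, the leaves $V_a$ are vertical lines, and $f(a,y)=(ua,*)$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:slope} and~\ref{prop:jets} all the $\gamma_j$ are holomorphic, and \eqref{eq:graph} holds as an identity of formal series in $y$ for $\abs{a}\leq\abs{u}^{-1}$. It is enough to show that the series $\gamma(a,y)$ converges near the origin, for then $(a,y)\mapsto(\gamma(a,y),y)$ is the desired chart. Put
$$N_k(\rho)=\max\Big(1,\ \max_{1\leq j\leq k}\norm{\gamma_j}_{D(0,\rho)}^{1/j}\Big).$$

Let $N=N_k(\abs{u}^{-1})$ and $\abs{a}\leq\abs{u}^{-1}$. The truncation $\gamma^{[k]}(y)=a+\sum_{j\leq k}\gamma_j(a)y^j$ is bounded by $2$ on the disk $\abs{y}\leq1/(2N)$. On this disk, $f_2(\gamma^{[k]}(y),y)=sy(1+\varepsilon(y))$ with $\abs{\varepsilon}\leq1/2$. By Rouch\'e's theorem, this function has a holomorphic inverse on $D(0,\abs{s}/(4N))$. So the image under $f$ of the graph of $\gamma^{[k]}$ contains a graph over $D(0,\abs{s}/(4N))$, bounded by $4\abs{u}$. By \eqref{eq:graph}, the Taylor coefficients of this new graph up to order $k$ are the $\gamma_j(ua)$. The Cauchy estimates then give
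$$N_k(1)\leq K\,N_k(\abs{u}^{-1}),\qquad\text{with } K=16\abs{u/s}.$$

On the other hand, $\frac1j\ln\abs{\gamma_j}\leq0$ on $\CC$. Lemma~\ref{lem:two}(1), applied to $E=\CC\cap\overline D(0,1/2)$, gives
$$N_k(\abs{u}^{-1})\leq N_k(1)^{1-\omega},$$
with $\omega>0$ independent of $k$. Hence $N_k(1)\leq K^{1/\omega}$ for all $k$.
\end{proof}

\section{From a local foliation to a group of periods}\label{sec:global}

\subsection{Conventions}\label{subs:setting}
In this section $f$ is an automorphism of a smooth affine or projective surface $X$, and we are given:
\begin{itemize}
\item a nowhere vanishing holomorphic $2$-form $\Omega$ with $f^*\Omega=\delta\Omega$, for some constant $\delta$;
\item positive closed $(1,1)$-currents $T^\pm$ with continuous local potentials, such that $f^*T^\pm=\lambda^{\pm1}T^\pm$ for some $\lambda>1$.
\end{itemize}
These properties pass to iterates. We keep the conventions of Section~\ref{sec:slope}, and we \emph{assume that $E^s$ is regular of order $r(p)$ at $p$}. Put $L(a,y)=(ua,sy)$.

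\subsection{Global linearization}

\begin{prop}\label{prop:psi}
There is a meromorphic map $\Psi:\C^2\dashrightarrow X$ such that $\Psi(0)=p$, $\Psi\circ L=f\circ\Psi$, and $\Psi^*\Omega$ is a non-zero constant multiple of $da\wedge dy$. It is holomorphic near both coordinate axes, and everywhere if $X$ is affine.
\end{prop}

\begin{proof}
\emph{Step 1. Local linearization.}
In the coordinates of Proposition~\ref{prop:foliation}, write $\Omega=J(a,y)\,da\wedge dy$, and replace $y$ by $\int_0^yJ(a,t)\,dt$. Then $\Omega=da\wedge dy$. Since $f(a,y)=(ua,*)$ has constant Jacobian and preserves $\set{y=0}$, we get $f=L$. After rescaling, the inverse of this chart is a map $\Psi:\B\to X$ with the required properties.

\smallskip
\noindent\emph{Step 2. Homoclinic returns.}
Choose a homoclinic point so that, in this chart, $f^N$ maps $(a_1,0)\in\B$ to $(0,y_1)\in\B$. Near $(a_1,0)$, the map $f^N$ sends the vertical disks through points of $\HH$ to vertical disks. These disks accumulate on $\set{a=a_1}$, so $f^N$ preserves the vertical foliation. As its Jacobian is constant, it has the form
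$$T(a,y)=\big(\tau(a),\ b(a)y+c(a)\big),\qquad\tau(a_1)=0,\quad\tau'(a_1)\neq0.$$

For large $k$, consider $T_k=L^k\circ T\circ L^k$. Its first component $\tau_k(a)=u^k\tau(u^ka)$ maps a small disk $D_k$ close to $u^{-k}a_1$ univalently onto $\D$. On $D_k\times\D$ we have $\Psi\circ T_k=f^{N+2k}\circ\Psi$. The second component of $T_k$ is affine in $y$, with derivative $O(\abs{s}^{2k})$ and constant term $O(\abs{s}^k)$. In particular $T_k$ is defined on $D_k\times\C$.

Fix $\eta\in(0,1)$ and take $k$ large. The inverses of $\tau_k$ and $\tau_{k+1}$ are contractions with disjoint images. Their limit set $E_\eta\subset\D$ has positive dimension, so it is non-polar. Given $a\in E_\eta$, compose the maps $T_k$ and $T_{k+1}$ according to the first $n$ symbols of its itinerary. We obtain
\begin{equation}\label{eq:return}
f^{t_n}\Psi(a,y)=\Psi(a_n,\ell_n(y))\qquad\text{for }y\in\D,
\end{equation}
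where $a_n\in E_\eta$, the sequence $(t_n)$ is increasing with uniformly bounded gaps, and $\ell_n$ is an affine map such that
\begin{equation}\label{eq:contraction}
\abs{\ell_n(0)}\leq1/2\quad\text{and}\quad\abs{\ell_n'}\leq\abs{s}^{(1-\eta)t_n}.
\end{equation}
For fixed $n$, the identity \eqref{eq:return} also holds for nearby values of $a$, with $a_n$ and $\ell_n$ depending holomorphically on $a$.

\smallskip
\noindent\emph{Step 3. Extension.}
Given $R$, for large $n$ we have $\ell_n(\overline D(0,R))\subset\D$. So \eqref{eq:return} extends $\Psi$ holomorphically to a neighborhood of $\set{a}\times\overline D(0,R)$, for every $a\in E_\eta$. Embed $X$ in an affine or projective space, and apply Lemma~\ref{lem:hartogs}(1) to the affine coordinates of $\Psi$. It follows that $\Psi$ extends to $\D\times\C$, holomorphically if $X$ is affine, and meromorphically otherwise.

The formula $\Psi=f^n\circ\Psi\circ L^{-n}$ now extends $\Psi$ to $\C^2$. The required identities persist by analytic continuation. Finally, every point on one of the axes is mapped into $\B$ by some power of $L$, so $\Psi$ is holomorphic near the axes.
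\end{proof}

The indeterminacy set $I$ of $\Psi$ is discrete, and $\Psi$ is a local biholomorphism outside $I$. Note that $\Psi(\cdot,0)$ and $\Psi(0,\cdot)$ are injective parameterizations of $W^u(p)$ and $W^s(p)$.

\subsection{The invariant currents}
The currents $\Psi^*T^\pm$ extend across $I$ to positive closed currents $S^\pm=dd^cU^\pm$ on $\C^2$. The potentials $U^\pm$ are continuous outside $I$, and $L^*S^\pm=\lambda^{\pm1}S^\pm$. The following argument is modeled on Lelong's theory of growth along lines \cite{LG}.

\begin{prop}\label{prop:product}
There are positive measures $\nu^\pm$ on $\C$, without atoms, such that $S^+=\pi_1^*\nu^+$ and $S^-=\pi_2^*\nu^-$.
\end{prop}

\begin{proof}
Let $M^\pm(a,R)$ be the mean value of $U^\pm(a,\cdot)$ on the circle $\abs{y}=R$. The function $M^\pm(a,\abs{y})$ is plurisubharmonic. Let $n^\pm(a,R)$ be the mass of $dd^cU^\pm(a,\cdot)$ on $D(0,R)$. By Jensen's formula, it is the derivative of $M^\pm$ with respect to $\ln R$. The masses $n^\pm(a,3/4)$ are bounded for $a\in E_\eta$, since $U^\pm$ is continuous on $\B$. By \eqref{eq:return} and \eqref{eq:contraction}, for $a\in E_\eta$ we get
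\begin{equation}\label{eq:mass}
n^\pm(a,R)\leq K\lambda^{\mp t_n}\qquad\text{whenever }\abs{s}^{(1-\eta)t_n}R\leq1/4.
\end{equation}

\smallskip
\noindent\emph{Step 1. The current $S^+$.}
Letting $n\to\infty$ in \eqref{eq:mass}, we see that $M^+(a,R)=U^+(a,0)$ for all $a\in E_\eta$ and all $R$. Apply Lemma~\ref{lem:hartogs}(2) over any disk $D\supset\D$, with $c>\sup_DU^+(\cdot,0)$. It shows that $M^+(a,\cdot)$ is bounded for every $a$. Being convex and non-decreasing in $\ln R$, it is constant. So $U^+$ is harmonic on every vertical line, and Lemma~\ref{lem:vertical} applies.

\smallskip
\noindent\emph{Step 2. The current $S^-$.}
The measure $dd^cU^-(\cdot,0)$ gives $D(0,\abs{u}R)$ a mass $\lambda$ times smaller than $D(0,R)$, so it is zero. Subtracting a harmonic function of $a$, we may assume that $U^-(a,0)=0$. Then $U^-\circ L-\lambda^{-1}U^-$ is pluriharmonic and vanishes on $\set{y=0}$, hence
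$$M^-(ua,\abs{s}R)=\lambda^{-1}M^-(a,R).$$
For $c>0$, put $\varphi_c(a)=-\ln\sup\set{R:\ M^-(a,R)<c}$. By Lemma~\ref{lem:hartogs}(2), $\varphi_c$ is subharmonic on $\C$. The previous relation gives
\begin{equation}\label{eq:phi}
\varphi_c(u^na)=\varphi_{\lambda^nc}(a)+n\ln\abs{s}^{-1}.
\end{equation}

Let $\sigma=\ln\abs{s}^{-1}/\ln\lambda$. Taking the smallest admissible $n$ in \eqref{eq:mass}, we get $M^-(a,R)\leq K'R^{1/((1-\eta)\sigma)}$ for $a\in E_\eta$ and $R\geq1$. In other words, as $c\to\infty$,
$$\varphi_c\leq-(1-\eta)\sigma\ln c+O(1)\quad\text{on }E_\eta.$$
Let $R_0$ be given by Lemma~\ref{lem:two}(2) for $E_\eta$ and $\eta$. For large $c$ we have $M^-(\cdot,1)<c$ on $D(0,R_0)$, so $\varphi_c\leq0$ on this disk. Hence $\varphi_c\leq-(1-\eta)^2\sigma\ln c+O(1)$ on $\overline\D$. Since $\eta$ is arbitrary,
$$\limsup_{c\to\infty}\ \frac{1}{\ln c}\sup_{\overline\D}\varphi_c\leq-\sigma.$$

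Insert this in \eqref{eq:phi}. For fixed $c$, we find that $\varphi_c\leq o(n)$ on $\overline D(0,\abs{u}^n)$. A subharmonic function on $\C$ with sublogarithmic growth is constant. So every $\varphi_c$ is constant, which means that $M^-$ does not depend on $a$. The coefficient of $da\wedge d\bar a$ in $S^-$ is a positive measure whose average under rotations in $y$ vanishes, so it is zero. We conclude by Lemma~\ref{lem:vertical}, with the coordinates exchanged.

Finally, $\nu^\pm$ have no atoms because $U^\pm$ is continuous near the axes.
\end{proof}

For every Borel set $A\subset\C$ we have
\begin{equation}\label{eq:homogeneous}
\nu^+(uA)=\lambda\,\nu^+(A)\quad\text{and}\quad\nu^-(s^{-1}A)=\lambda\,\nu^-(A).
\end{equation}
So if one of these measures is non-zero, it has infinite mass and its support contains $0$.

\subsection{Periods}
If $z,z'\notin I$ and $\Psi(z)=\Psi(z')$, there is a unique germ $g$ such that $g(z)=z'$ and $\Psi\circ g=\Psi$. We call it a \emph{deck germ}. It preserves $S^\pm$ and $da\wedge dy$.

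\begin{lem}\label{lem:deck}
Let $g$ be a germ of biholomorphism from $z$ to $z'$ which multiplies each of $S^+$, $S^-$ and $da\wedge dy$ by a constant. If $z$ or $z'$ belongs to $\supp S^+$, then $g$ preserves the vertical foliation. If in addition $z$ or $z'$ belongs to $\supp S^-$, then $g$ is affine with diagonal linear part.
\end{lem}

\begin{proof}
The germ $g$ preserves the supports, so $z$ belongs to one of them if and only if $z'$ does. Write $g=(g_1,g_2)$. From $S^+\wedge da=0$ we get $S^+\wedge dg_1=0$, so $\partial_yg_1$ vanishes on $\supp S^+=\supp\nu^+\times\C$. Since $\supp\nu^+$ has no isolated points, $\partial_yg_1\equiv0$. In the second case we likewise get $\partial_ag_2\equiv0$. Then $g_1'(a)g_2'(y)$ is constant, so both factors are constant.
\end{proof}

Let $\mathcal G$ be the group of affine maps $g$ with diagonal linear part such that $\Psi\circ g=\Psi$. By analytic continuation, it contains every deck germ which is affine with diagonal linear part. It is normalized by $L$. Let $\Gamma\subset\C^2$ be its subgroup of translations. The group $\Gamma$ is discrete, since $\Psi$ is locally injective, and $L\Gamma=\Gamma$.

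\begin{prop}\label{prop:periods}
Assume that $\nu^+$ and $\nu^-$ are non-zero.
\begin{enumerate}
\item If $\Psi(a,0)=\Psi(0,y)$, then $(u-1)a\in\pi_1(\Gamma)$.
\item The real span of $\Gamma$ is a product $P_1\times P_2$ of non-zero real subspaces of $\C$. Their dimensions satisfy $\abs{u}^{\dim P_1}\abs{s}^{\dim P_2}=1$, and $\pi_i(\Gamma)$ is dense in $P_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $(0,y)\in\supp S^+$ and $(a,0)\in\supp S^-$. By Lemma~\ref{lem:deck}, the deck germ from $(0,y)$ to $(a,0)$ belongs to $\mathcal G$. Write it as $g(z)=\Delta z+w$, with $\Delta$ diagonal. Then $\pi_1(w)=a$, and the commutator $LgL^{-1}g^{-1}\in\mathcal G$ is the translation by $Lw-w$. This proves (1).

Since $p$ has homoclinic points, $\pi_1(\Gamma)\neq0$. The real span of $\Gamma$ is $L$-invariant, so it splits into the expanding part $P_1\neq0$ and the contracting part $P_2$. As $L$ preserves a lattice in $P_1\times P_2$, its determinant there has modulus $1$. This gives the relation between the dimensions, and shows that $P_2\neq0$. Finally, the group $\pi_i(\Gamma)$ spans $P_i$ and is invariant under a contraction, namely $u^{-1}$ or $s$. So it is dense in $P_i$.
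\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

By the Appendix, the setting of \S\ref{subs:setting} covers the three classes of maps from the Introduction. We use the notation of Section~\ref{sec:global}, so $f$ has been replaced by an iterate.

\subsection{Affine surfaces: proof of Theorems~\ref{thm:henon} and~\ref{thm:trace}}
The first assertion of Theorem~\ref{thm:henon} is contained in Proposition~\ref{prop:slope}. For the trace map, $\abs{us}=1$ and $r(p)=2$, and the statement on $E^u$ is the statement on $E^s$ for $f^{-1}$. So in both theorems we assume that $E^s$ is regular of order $r(p)$ at $p$, and we look for a contradiction.

Here $\Psi$ is holomorphic and we can take $U^\pm=G^\pm\circ\Psi$. Put $G(a)=G^+(\Psi(a,0))$. If $\nu^+=0$, then $G$ is a non-negative harmonic function vanishing at $0$, so $G\equiv0$. Then $W^u(p)$ is contained in the compact set $K=K^+\cap K^-$, which contradicts Liouville's theorem. Hence $\nu^+\neq0$, and likewise $\nu^-\neq0$. So Proposition~\ref{prop:periods} applies.

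The set $\Psi(P_1\times P_2)$ is compact and $f$-invariant, so it is contained in $K$. It is also connected and not reduced to a point. For the trace map $K=\HH_V$ is totally disconnected, and Theorem~\ref{thm:trace} follows.

Now let $f$ be a polynomial automorphism of $\C^2$, so that $\lambda$ is an integer. Since $\Psi$ is an immersion which is bounded on $P_1\times P_2$, Liouville's theorem shows that neither $P_1$ nor $P_2$ equals $\C$. Thus both are real lines, $u$ is real, and $\Gamma\simeq\Z^2$.

The function $G^+\circ\Psi$ is non-negative and harmonic on vertical lines, so $G^+(\Psi(a,y))=G(a)$. It follows that $G$ is invariant under translation by $\pi_1(\Gamma)$, hence by $P_1$. So $G=g(t)$, where $t$ is a real linear form with kernel $P_1$. The function $g$ is continuous, non-negative, not identically zero, and satisfies $g(u^2t)=\lambda^2g(t)$. It is convex, and it is affine wherever it is positive, because $G^+$ is pluriharmonic outside $K^+$. Therefore $g$ is linear and positive on an open half-line issued from $0$, and $u=\pm\lambda$.

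But $u$ is an eigenvalue of the action of $L$ on $\Gamma$, that is, of a matrix in $\mathrm{GL}_2(\Z)$. The only possible rational eigenvalues of such a matrix are $\pm1$. This contradiction proves Theorem~\ref{thm:henon}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:foliation}]
Suppose that such a foliation exists. Choose a saddle point $p\in N$ at which it is non-singular, and a horseshoe $\HH$ containing $p$. For $z\in\HH$ close to $p$, the leaf through $z$ contains a holomorphic disk lying in $K^+$. The forward iterates of $f$ are uniformly bounded on a smaller disk. By the Cauchy estimates, a tangent vector to the leaf at $z$ has a bounded forward orbit, so it belongs to $E^s(z)$. Thus $E^s$ is regular of every order at $p$, contrary to Theorem~\ref{thm:henon}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C2}]
If $\abs{\jac f}\geq1$, then $\abs{us}\geq1$ and $r(p)\leq2$ at every saddle point. So Theorem~\ref{thm:henon} shows that $E^s$ is not $C^2$. For $E^u$, apply this to $f^{-1}$.
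\end{proof}

\subsection{K3 surfaces: proof of Theorem~\ref{thm:K3}}
Here $\abs{\delta}=1$, so $\abs{us}=1$ and $r(p)=2$. Put $\rho=\ln\lambda/\ln\abs{u}$.

\smallskip
\noindent\emph{Step 1. The measures $\nu^\pm$ are non-zero, and $\rho\geq2$.}
The class of $T^++T^-$ contains a current which dominates a K\"ahler form $\omega$. We write it as $T^++T^-+dd^c\varphi$. The function $\varphi$ is bounded above, because $T^\pm$ have continuous potentials. Then $W=U^++U^-+\varphi\circ\Psi$ extends to a plurisubharmonic function on $\C^2$, and $dd^cW\geq\Psi^*\omega$ outside $I$.

Since $\omega^2$ is comparable to $\Omega\wedge\overline\Omega$, the determinant of $\Psi^*\omega$ in the coordinates $(a,y)$ is bounded from below. The inequality of arithmetic and geometric means gives a constant $c>0$ such that, for all $R_1,R_2>0$,
$$R_1^2\,\partial_a\partial_{\bar a}W+R_2^2\,\partial_y\partial_{\bar y}W\geq cR_1R_2.$$
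Fix $z_0=(a_0,y_0)\notin I$ with $W(z_0)>-\infty$. By the last inequality, the mean value of $W(a_0+R_1\zeta_1,y_0+R_2\zeta_2)$ over the unit sphere is at least $W(z_0)+c'R_1R_2$, with $c'>0$. By plurisubharmonicity, it is at most the mean value over the torus $\abs{\zeta_1}=\abs{\zeta_2}=1$. Using Proposition~\ref{prop:product} and Jensen's formula, we obtain for $R_1,R_2\geq1$
$$c'R_1R_2\leq K+\int_1^{R_1}\nu^+(D(a_0,t))\,\frac{dt}{t}+\int_1^{R_2}\nu^-(D(y_0,t))\,\frac{dt}{t}.$$

Taking $R_2=1$ and $R_1\to\infty$ shows that $\nu^+\neq0$. Likewise $\nu^-\neq0$. By \eqref{eq:homogeneous} the right hand side is $O(R_1^\rho+R_2^\rho)$, so taking $R_1=R_2\to\infty$ gives $\rho\geq2$.

\smallskip
\noindent\emph{Step 2. The group $\Gamma$ is a lattice in $\C^2$.}
By Proposition~\ref{prop:periods}, $P_1$ and $P_2$ have the same dimension. Suppose that they are lines, so that $u$ is real. We claim that $\supp\nu^+\subset P_1$.

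The current $T^+$ vanishes along $W^s(p)$. This curve is not contained in a compact curve, since $T^-$ has infinite mass on it. So $W^s(p)$ accumulates on all of $\supp T^+$ (see the Appendix). Let $a_*\in\supp\nu^+$. As $\Psi$ is a local biholomorphism at $(a_*,0)$, there are points $z=(a,y)$ arbitrarily close to $(a_*,0)$ such that $\Psi(z)=\Psi(0,y')$ for some $y'$.

By Lemma~\ref{lem:deck}, the deck germ from $(0,y')$ to $z$ preserves the vertical foliation. Its Jacobian is $1$, so it is affine on each vertical line. Thus $\Psi(0,t)=\Psi(a,bt+c)$ for some $b\neq0$ and $c$, first for $t$ near $y'$, and then for all $t$ by analytic continuation. Taking $t=-c/b$ and using Proposition~\ref{prop:periods}(1), we get $a\in P_1$. The claim follows.

Now $\nu^+$ is supported on $P_1$, and it is invariant under translation by the dense subgroup $\pi_1(\Gamma)$. So it is a multiple of the length measure on $P_1$. By \eqref{eq:homogeneous} this gives $\rho=1$, which contradicts Step 1. Hence $P_1=P_2=\C$.

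\smallskip
\noindent\emph{Step 3. Conclusion.}
The measures $\nu^\pm$ are invariant under dense groups of translations, so $S^\pm$ have full support. By Lemma~\ref{lem:deck} every deck germ belongs to $\mathcal G$. In other words, outside $I$ the fibers of $\Psi$ are the orbits of $\mathcal G$.

The map $\Psi$ descends to a dominant meromorphic map from the compact torus $A=\C^2/\Gamma$ to $X$, which has finite degree. So $F=\mathcal G/\Gamma$ is finite, and $\Psi$ induces a bimeromorphic map $A/F\dashrightarrow X$.

Finally, let $f_0$ be the original automorphism, of which $f$ is an iterate. A local lift of $f_0$ under $\Psi$ multiplies $S^\pm$ and $da\wedge dy$ by constants, so it is affine by Lemma~\ref{lem:deck}. It normalizes $\mathcal G$ and $\Gamma$, and it induces $f_0$ on $A/F$. \qed

\appendix

\section{Invariant currents for the three classes of maps}

A map with a horseshoe has positive entropy, so we only consider this case.

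\subsection*{Polynomial automorphisms of $\C^2$}
See \cite{FM, BS, BLS}. Such a map is conjugate to a composition of H\'enon maps, whose degree is an integer $\lambda\geq2$. It multiplies $\Omega=dx\wedge dy$ by the constant $\jac f$. Let $K^\pm$ be the sets of points with bounded forward or backward orbit, and let $J^\pm=\partial K^\pm$. The set $K=K^+\cap K^-$ is compact, and the forward iterates of $f$ are uniformly bounded on compact subsets of $K^+$.

The Green functions $G^\pm$ are continuous, non-negative and plurisubharmonic. They vanish exactly on $K^\pm$, are pluriharmonic elsewhere, and satisfy $G^\pm\circ f=\lambda^{\pm1}G^\pm$. We take $T^\pm=dd^cG^\pm$. Every saddle point has a transverse homoclinic point, hence belongs to a horseshoe.

\subsection*{The trace map}
For $V>0$ the complex surface $X_V$ is smooth. The form $\Omega=dx\wedge dy/(z-xy)$ extends to a nowhere vanishing holomorphic form on $X_V$, and $f$ preserves it up to sign. Cantat \cite{Ca2} constructed continuous non-negative plurisubharmonic functions $G^\pm$ which vanish exactly on $K^\pm$ and satisfy $G^\pm\circ f=\lambda^{\pm1}G^\pm$, where $\lambda$ is the golden mean. The set $K$ of bounded complex orbits is real, and it is a horseshoe. This is proved for every $V>0$ in \cite{Ca2}; hyperbolicity of the real dynamics was obtained in \cite{Cas} for large $V$ and in \cite{DG} for small $V$.

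\subsection*{K3 surfaces}
See \cite{Ca1} and \cite[\S 5]{Ca3}. The holomorphic $2$-form $\Omega$ does not vanish, and $f^*\Omega=\delta\Omega$ with $\abs{\delta}=1$. If the entropy is $\ln\lambda>0$, there are positive closed currents $T^\pm$ with continuous potentials such that $f^*T^\pm=\lambda^{\pm1}T^\pm$. Their classes are nef and have positive intersection. So the class of $T^++T^-$ is nef with positive square, and it contains a K\"ahler current \cite{DP}.

If an entire curve is not contained in a compact curve and $T^+$ vanishes along it, then its Ahlfors currents are positive multiples of $T^+$. In particular, the closure of such an entire curve contains $\supp T^+$.

\end{document}
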